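\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{A Simpler Construction of Optimal Dynamic\\ Difference-Encoded Dictionaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A difference-encoded dictionary stores a set $S\subseteq[U]$ of $n$ keys in space close to $\gap(S)$, the total bit length of the differences between consecutive keys. Blelloch, Hu, Kuszmaul, Liang and Zhou recently found the optimal tradeoff for such dictionaries: insertions, deletions and membership queries can be performed in $O(\log\eps^{-1}/\log\log\eps^{-1})$ expected amortized time with
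\[
(1+O(\eps))\,\gap(S)+O\Bigl(n\log\frac{\gap(S)}{n}\Bigr)+O(U^\delta)
\]
bits, for any constant $\delta>0$.

We give a simpler proof of this theorem, for the full range of parameters. It uses no retrieval data structures, biased B-trees, random shifts or concentration bounds. Small sets are stored in a trie that is cut into word-sized pieces by a fixed coloring rule, and a key finds its small set by checking a few short guesses. Randomness affects only the running time.
\end{abstract}

\section{Introduction}

A \emph{dynamic dictionary} represents a set $S\subseteq[U]$ of $n$ keys under insertions, deletions and membership queries. An ordinary hash table does this in constant expected time with $O(n\log U)$ bits, and succinct hash tables approach the counting bound of $\log\binom Un$ bits \cite{RR03,LLYZ24}. If the keys are clustered, a much shorter description is the list of differences between neighbors. For $S=\{x_1<\dots<x_n\}$, its length is measured by the \defn{gap entropy}
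\[
\gap(S)=\sum_{i=2}^n \ell(x_i-x_{i-1}),\qquad\text{where }\ \ell(d)=\lceil\log(d+1)\rceil+1 .
\]
Differences depend on the order of the keys, which hashing ignores, so it is far from clear that this space is compatible with constant time. Blelloch, Hu, Kuszmaul, Liang and Zhou \cite{BHKLZ26} showed that it is. The following is their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BHKLZ26}}]\label{thm:main}
Fix a constant $\delta>0$, and let $\Omega(\log\log U/\log U)\le\eps<1/4$. On a word RAM with $\Theta(\log U)$-bit words, a set $S\subseteq[U]$ can be maintained under insertions, deletions and membership queries, in $O(\log\eps^{-1}/\log\log\eps^{-1})$ expected amortized time per operation, using
\begin{equation}\label{eq:space}
\gap(S)+O(\eps\cdot\gap(S))+O\Bigl(|S|\log\frac{\gap(S)}{|S|}\Bigr)+O(U^\delta)
\end{equation}
bits.
\end{theorem}

They also prove a matching lower bound, which we do not revisit. Their construction divides $S$ into chunks of $\poly\log U$ keys and sends each key to its chunk with a \emph{distributor}. Inside a chunk, it attaches difference-encoded biased B-trees to a randomly shifted trie. The distributor is a hierarchy of resizable retrieval data structures, and another such structure manages the memory. This gives \eqref{eq:space} in expectation. A further partition, a Chernoff bound and rebuilding then give it in the worst case.

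\paragraph{This Paper: A proof from elementary parts.}
We keep the outer frame of \cite{BHKLZ26} and replace the machinery inside it. Let $\tau$ denote the time bound. There are three changes.
\begin{itemize}
\item \textbf{A coloring replaces the B-trees.} Color each trie node by its rounded depth and by the rounded base-$\tau$ logarithm of the number of keys below it. Each monochromatic component fits in a word, each path meets $O(\tau)$ components, and an update is repaired by $O(\tau)$ cuts and joins. No search tree has to be balanced.
\item \textbf{Dropping leading zeros replaces the random shift.} Once the labels of the trie are written without leading zeros, their total length is bounded by the gap entropy for every set.
\item \textbf{Checked guesses replace retrieval.} A chunk can tell in constant time whether a key lies in its range. The distributor may therefore offer wrong answers along with the right one, and it never has to resolve a hash collision. Its space bound follows from subadditivity in a few lines.
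\end{itemize}
The resulting structure satisfies \eqref{eq:space} at all times and for all random choices. Beyond textbook tools, the only result we import is the dynamic fusion tree \cite{PT14}, which \cite{BHKLZ26} also uses.

\paragraph{Paper outline.}
Section~\ref{sec:trie} stores very small sets in a trie. Section~\ref{sec:chunk} extends this to sets of $\poly\log U$ keys. Section~\ref{sec:dist} builds the distributor, and Section~\ref{sec:final} proves Theorem~\ref{thm:main}. Appendix~\ref{app:memory} contains a routine memory allocator.

\section{Related Works}

Blandford and Blelloch \cite{BB04} obtained dynamic ordered sets in $O(\gap(S))$ bits, plus tables, by packing runs of differences into words. Gupta, Hon, Shah and Vitter \cite{GHSV07} gave static dictionaries with leading term $\gap(S)$, and related the gap entropy to the size of a randomly shifted trie.

The closest work is \cite{BHKLZ26}, and we take several ideas from it: the division into chunks, groups and blocks; omitting the largest difference of a block; slicing a trie into about $\tau$ horizontal strips; using repeatedly squared scales in the distributor; and buffering insertions so that they can be radix sorted. We use none of its lemmas.

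Cutting a static tree into blocks so that every path meets few of them is a classical problem \cite{CM96}. Demaine, Iacono and Langerman \cite{DIL15} solve it optimally with a rule based on subtree sizes, and their bound has the same $\log/\log\log$ form as ours. Section~\ref{sec:trie} can be read as a layout of this kind that is cheap to update. Classifying nodes by the logarithm of their subtree size goes back at least to \cite{ST83}, and keeping the shape of a small trie in one word goes back to \cite{AFK84}.

Naming a range of keys by its longest common prefix, and storing the length of that prefix for each key, is due to Belazzougui, Boldi, Pagh and Vigna \cite{BBPV09}. Our hint tables follow the filters of \cite{CFGMW78,PPR05} in storing hashed items without their keys. The allocator uses the size-class method of \cite{Mun86,RRR01}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[m]=\{0,\dots,m-1\}$. We add $1$ to every key and set $w=\lceil\log(U+2)\rceil$. Keys are then $w$-bit strings other than $0$ and $2^w-1$, and arithmetic on $O(w)$ bits takes constant time. The \defn{predecessor} of $x$ is the largest key $\le x$, and its \defn{successor} is the smallest key $\ge x$. The sequence of operations is fixed independently of the random choices, and ``time'' means expected amortized time.

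We assume $\delta\le1$ and put $\gamma=\delta/12$. Let $C$ be a large constant depending on $\gamma$. We may assume that $U$ is large and, after increasing $\eps$ by at most a constant factor, that $\eps\ge C(\log w)/w$. Define
\[
\tau=\lceil\log\eps^{-1}/\log\log\eps^{-1}\rceil .
\]
Then $2\le\tau=O(\log w)$, and both $\log_\tau\eps^{-1}$ and $\log\log\eps^{-1}$ are $O(\tau)$.

\subsection{The Gap Entropy}

We give each difference $d\ge1$ an \defn{allowance} $\varphi(d)$ of wasted bits. For $X=\{x_1<\dots<x_n\}$, let
\[
\varphi(d)=\eps\,\ell(d)+\log\ell(d),\qquad \Phi(X)=\sum_{i=2}^n\varphi(x_i-x_{i-1}).
\]
Since $\ell\ge2$, we have $\varphi\ge1$, and so $|X|\le\Phi(X)+1$. Moreover, $\ell(d+d')\le\max\{\ell(d),\ell(d')\}+1$, which is at most both $\ell(d)+\ell(d')$ and $\ell(d)\ell(d')$. Thus $\ell$ and $\varphi$ are nondecreasing and subadditive. Removing a key either drops a difference or merges two, which gives the first part of the next fact. The second part is immediate.

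\begin{fact}\label{fact:mono}
If $Z\subseteq X$, then $\gap(Z)\le\gap(X)$ and $\Phi(Z)\le\Phi(X)$. If disjoint intervals divide $X$ into sets $X_i$, then $\sum_i\gap(X_i)\le\gap(X)$ and $\sum_i\Phi(X_i)\le\Phi(X)$.
\end{fact}

For $n=|S|\ge2$, concavity of the logarithm and $\gap(S)\ge n$ give
\begin{equation}\label{eq:jensen}
\Phi(S)\le\eps\,\gap(S)+(n-1)\log\frac{\gap(S)}{n-1}\le\eps\,\gap(S)+n\log\frac{\gap(S)}{n}+2 .
\end{equation}
For $n\le1$ we have $\Phi(S)=0$, and we read the third term of \eqref{eq:space} as zero. It therefore suffices to achieve $\gap(S)+O(\Phi(S)+U^\delta)$ bits.

\subsection{Standard Tools}

\paragraph{Lookup tables.} A function from $6\gamma w$ bits to $O(w)$ bits that is computable in $\poly(w)$ time can be tabulated in $2^{\delta w/2}\poly(w)=O(U^\delta)$ time and bits. We precompute a constant number of such tables, and call one evaluation a \defn{lookup}.

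\paragraph{Fusion trees.} We use the following result only for $m=\poly(w)$, where its time bound is constant. A short value can be attached to each integer as extra low-order bits.

\begin{theorem}[\cite{PT14}]\label{thm:fusion}
A set of $m$ integers of $O(w)$ bits can be maintained deterministically in $O(m+w)$ words, with insertions, deletions, and predecessor and successor queries in $O(1+\log m/\log w)$ time.
\end{theorem}

\paragraph{Balanced partitions.} An \defn{$m$-balanced partition} of a changing set divides $[2^w]$ into intervals that hold between $m$ and $4m$ keys each. If there is only one interval, it may hold fewer. An interval that overflows is halved by key count. One that underflows is merged with a neighbor, and the union is halved if it has more than $3m$ keys. We carry out such a \defn{rebalancing} by creating the new intervals, moving the keys one at a time, and destroying the old intervals. A new interval needs $\Omega(m)$ updates before it overflows or underflows. Hence an update causes $O(1)$ key moves and $O(1/m)$ rebalancings, amortized.

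\paragraph{Memory.} Most of our auxiliary structures, such as chained hash tables, lists and fusion trees, consist of arrays linked by pointers, and their size matters only up to a constant factor. We call these \defn{ordinary}. The bits that make up the leading term $\gap(S)$ need more care, and we keep them in stores. A \defn{store} holds up to $w^5$ \defn{records}. A record is a string of at most $w^2$ bits, accessed through an $O(\log w)$-bit identifier that it receives when it is created.

\begin{lemma}\label{lem:store}
Any number of stores and ordinary structures can share one memory with the following guarantees. A store with $m$ records of total length $L$ takes $L+O(L/w+m\log w+w^4)$ bits, and the ordinary structures take a constant times their total size. Creating, reading, rewriting or destroying a record of at most $\lambda$ bits takes $O(1+\lambda/w)$ time. Creating or destroying an empty store takes $O(w^4)$ time.
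\end{lemma}

The proof is in Appendix~\ref{app:memory}.

\section{Difference-Encoded Tries}\label{sec:trie}

We begin with sets of $O(K)$ keys, where $K=\lceil1/(\eps\tau)\rceil$. Here we allow ourselves $O(\tau\log w)$ extra bits per key.

\begin{lemma}\label{lem:trie}
Let $Y\subseteq[2^w]$ be a changing set of $k\le5K$ keys, each tagged with a record identifier. It can be kept in $O(\tau k)$ records of total length at most
\[
\gap(Y)+w+O(\tau k\log w).
\]
Given the identifier of the root record, we can insert a key, delete a key, change a tag, or find a predecessor or successor together with its tag, in $O(\tau)$ time.
\end{lemma}

\subsection{Coloring the Trie}

Let $T$ be the binary trie of $Y$, whose nodes are the prefixes of the keys. The \defn{weight} of a node is the number of keys below it. Put $s=\lfloor\gamma w/\tau\rfloor$. The \defn{color} of a node is the pair
\[
(\text{strip},\ \text{rank})=\bigl(\lfloor\text{depth}/s\rfloor,\ \lfloor\log_\tau\text{weight}\rfloor\bigr).
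\]
There are $O(\tau)$ strips and $O(\log_\tau K+1)=O(\tau)$ ranks. A \defn{piece} is a maximal connected set of nodes of one color.

\begin{claim}\label{clm:pieces}
Every piece has at most $\gamma w$ nodes, every root-to-leaf path meets $O(\tau)$ pieces, and there are $O(\tau k)$ pieces.
\end{claim}

\begin{proof}
Consider a piece of rank $r$ as a rooted tree. Its leaves have disjoint sets of at least $\tau^r$ keys below them, and its top node has fewer than $\tau^{r+1}$. So it has fewer than $\tau$ leaves. It spans at most $s$ depths, and hence has at most $\tau s\le\gamma w$ nodes.

Going down a path, the strip never decreases and the rank never increases, so the color changes $O(\tau)$ times.

The top node of a piece either has depth divisible by $s$, or is lighter than its parent and so has a sibling. There are $O(\tau k)$ nodes of the first kind and fewer than $2k$ of the second.
\end{proof}

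\subsection{The Data Structure}

We store one record per piece. During an update the partition will briefly differ from the one into pieces. We therefore define records for any partition of $T$ into $O(\tau K)$ \defn{parts}, where a part is a connected set of at most $\gamma w$ nodes within one strip.

Call a node a \defn{head} if it is the top of its part or has a sibling. Cutting the edge above each head divides $T$ into downward paths, called \defn{segments}. Their number is at most $2k$ plus the number of parts. The \defn{label} of a segment is the string spelled by the edges inside it. The record of a part lists its segments in preorder, and gives two things for each:
\begin{itemize}
\item Its label \emph{with the leading zeros removed}.
\item A descriptor of $O(\log w)$ bits. This holds the depth, length and weight of the segment, the length of the shortened label, and the tag if the segment ends at a leaf. For each of the at most two child segments, it holds the bit on the edge to the child, the weight of the child, and the identifier of the child's record if that is a different record.
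\end{itemize}
The labels in a record have at most $\gamma w$ bits. The descriptors have $O(\tau K\log w)=O(w/C+\log^2w)$ bits, which is at most $\gamma w$ for large $C$. So a record has at most $2\gamma w$ bits, and one lookup can read two records together with a strip's worth of bits of a key. In particular, each of the following takes $O(1)$ time: tracing a given path through a part, \defn{cutting} a part in two at an edge, and \defn{joining} a part to a child part. In a cut or a join, the upper record keeps its identifier, so no other record changes.

\paragraph{Answering queries.} Follow $x$ down from the root, one part at a time. If we reach a leaf, then $x\in Y$. Otherwise, take the longest string $p$ such that $p1$ is a prefix of $x$ and $p0$ is a node. The lookups along the way report it. The predecessor of $x$ is the rightmost key below $p0$, and there is no predecessor if $p$ does not exist. We walk down to that key, collecting its bits and its tag. By Claim~\ref{clm:pieces}, both walks take $O(\tau)$ time. Successors are symmetric, and changing a tag rewrites one record.

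\paragraph{Handling updates.} Suppose that $y$ is inserted or deleted, and consider the version of the trie that contains $y$. For $r\ge0$, let $P_r$ be the set of nodes on the path to $y$ whose weight is exactly $\tau^r$. Each nonempty $P_r$ is a downward path in which only the last node can have two children. The update creates or removes $P_0$. For $r\ge1$, it changes the rank of every node of $P_r$ between $r-1$ and $r$. No other node changes color.

We first walk down the path to $y$, adjust the stored weights, and add or remove $P_0$. If $P_0$ is added, it gets one new part in each strip that it meets. This takes $O(\tau)$ time.

Now call an edge \defn{wrong} if it lies inside a part but its ends differ in color, or if it runs between two parts but its ends agree in color. An edge with both ends in one $P_r$ is not wrong, and neither is an edge that touches no $P_r$. This leaves at most three edges for each $r$. So there are $O(\tau)$ wrong edges. The upper end of each is on the path to $y$, and a lookup on the record of that end detects it.

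We walk down the path again and cut every wrong edge of the first kind. Each part is now contained in a piece. We then walk down once more and join along every wrong edge of the second kind, after which the parts are exactly the pieces. At every moment each part lies inside an old or a new piece, and we make only $O(\tau)$ cuts and joins. Thus the records stay short, the path meets $O(\tau)$ parts, and the update takes $O(\tau)$ time.

\paragraph{Space efficiency.} There are $O(\tau k)$ records and $O(\tau k)$ descriptors, so it remains to bound the labels. Write $Y=\{y_1<\dots<y_k\}$, and charge each segment to the smallest key below it. The key $y_1$ is charged at most $w$ bits.

For $i\ge2$, write $y_{i-1}=p0z'$ and $y_i=p1z$. The segments charged to $y_i$ form the path from the head $p1$ down to $y_i$, so their labels are disjoint substrings of $z$. Since $y_{i-1}<p10\cdots0$, the number $z$ is smaller than $y_i-y_{i-1}$. All the ones of $z$ therefore lie in its last $\ell(y_i-y_{i-1})$ positions. A shortened label is empty or begins with a one, so it lies within these positions too. Summing over $i$, the labels take at most $w+\gap(Y)$ bits. This proves Lemma~\ref{lem:trie}. \qed

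\section{Solving a Chunk}\label{sec:chunk}

\begin{lemma}\label{lem:chunk}
A set $X$ of $O(w^4)$ keys can be maintained in $\gap(X)+O(\Phi(X)+w^4)$ bits, with insertions, deletions and successor queries in $O(\tau)$ time. The structure for the empty set can be created or destroyed in $O(w^4)$ time.
\end{lemma}

\paragraph{Intuition.} In $O(\tau)$ time we can read $\tau w$ bits of differences outright. So only one key per $\tau w$ bits has to go into a trie, and the $O(\tau\log w)$ extra bits for that key are an $O(\eps)$ fraction of the space.

\paragraph{Partitioning into blocks.} Let $X^+=X\cup\{0,2^w-1\}$. The two sentinels are never deleted or reported. Write each difference $d$ of $X^+$ in the Elias $\delta$-code \cite{Eli75}, a prefix-free code of length at most $\ell(d)+2\log\ell(d)\le2w$. Put $\Lambda=2\tau w$, and divide the list of codes into \defn{blocks} of between $\Lambda$ and $3\Lambda$ bits. If there is only one block, it may be shorter. The keys at the block boundaries, including both sentinels, are the \defn{leaders}, and $Y$ denotes their set.

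A list of codes with $O(\Lambda)$ bits can be scanned in $O(\tau)$ time. One lookup consumes all codes that lie wholly within the next $\gamma w$ bits, and a longer code is decoded by arithmetic. Such a scan can find the sum of the differences, the largest difference, the place where the running sum reaches a given value, or the first code boundary after a given bit position together with the running sum there.

\paragraph{The data structure.} All records are kept in one store.
\begin{itemize}
\item Each block is a record. We omit the code of its largest difference, and note the position of the omission in $O(\log w)$ bits. The differences of a block add up to the distance between its two leaders, so given these leaders we can restore the omitted code in $O(\tau)$ time.
\item The leaders are divided into \defn{groups} by a $K$-balanced partition, and each group is stored by Lemma~\ref{lem:trie}. The tag of a leader identifies the block that begins at it.
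\item A fusion tree holds the left endpoint of each group, with the identifier of the group's root record attached.
\end{itemize}

\paragraph{Time efficiency.} To find the predecessor or successor of $x$ in $Y$, we locate the group of $x$ in the fusion tree and query that group and, if necessary, an adjacent one. This takes $O(\tau)$ time. So does an update to $Y$, including rebalancing. For a successor query in $X$, we find the two leaders around $x$, restore their block, and scan it.

To insert or delete $x$, we restore and concatenate two adjacent blocks whose outer leaders enclose $x$ strictly, or take the only block if there is just one. We then replace one code by two, or two codes by one. The length changes by at most $4w\le\Lambda$, so the list has at most $7\Lambda$ bits, and it has at least $\Lambda$ bits if we started from two blocks. While it has more than $3\Lambda$ bits, we split off the shortest prefix of codes with at least $\Lambda$ bits. This prefix has fewer than $2\Lambda$ bits. We obtain $O(1)$ blocks of legal size, which we write back with $O(1)$ updates to $Y$ and its tags. The total time is $O(\tau)$.

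\paragraph{Space efficiency.} Let $G=\gap(X^+)$. Consider a block with leaders $y<y'$ and differences $d_1,\dots,d_m$, of which $d_j$ is omitted. Since $y'-y\le md_j$, we have $\ell(y'-y)\le\ell(d_j)+m$. Hence
\[
(\text{length of the stored codes})+\ell(y'-y)\ \le\ m+\sum_{i=1}^m\bigl(\ell(d_i)+2\log\ell(d_i)\bigr)\ \le\ \sum_{i=1}^m\bigl(\ell(d_i)+3\varphi(d_i)\bigr).
\]
Summing over the blocks shows that the stored codes and $\gap(Y)$ add up to at most $G+3\Phi(X^+)$. By Fact~\ref{fact:mono}, $\gap(Y)$ covers the leading terms of Lemma~\ref{lem:trie} for all groups.

There are $|Y|=O(1+G/(\tau w))$ leaders, and so $O(\tau|Y|)=O(w^4)$ records. The remaining costs are as follows.
\begin{itemize}
\item Each leader costs $O(\tau\log w)$ bits, including the store's overhead per record. The total is $O(w+G(\log w)/w)=O(w+\eps G)$.
\item Each of the $O(1+|Y|/K)$ groups costs $O(w)$ bits in Lemma~\ref{lem:trie} and in the fusion tree. The total is $O(w+G/(\tau K))=O(w+\eps G)$.
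\item The other terms of Lemma~\ref{lem:store} and Theorem~\ref{thm:fusion} come to $O(G/w+w^4)=O(\eps G+w^4)$.
\end{itemize}
Finally, $\eps G\le\Phi(X^+)$, and the sentinels add only $O(w)$ to $\gap$ and to $\Phi$. This proves Lemma~\ref{lem:chunk}. \qed

\section{A Distributor That Checks Its Guesses}\label{sec:dist}

Let $S'$ be a changing set of keys. We divide it into \defn{chunks} by a $w^4$-balanced partition. Each chunk knows its two endpoints and its number of keys, and stores the keys by Lemma~\ref{lem:chunk}. Since $|S'|\le\Phi(S')+1$, the number $q$ of chunks satisfies
\begin{equation}\label{eq:chunks}
qw^4=O(\Phi(S')+w^4).
\end{equation}

\begin{lemma}[Distributor]\label{lem:dist}
With $O(\Phi(S')+U^\delta)$ additional bits, we can answer the following query in $O(\tau)$ time. Given $x$, return either the chunk whose interval contains $x$, or $\bot$, where $\bot$ is permitted only if $x\notin S'$. Maintaining this structure takes $O(\tau)$ time for each key added to or removed from a given chunk.
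\end{lemma}

\subsection{Names and Hints}

A \defn{dyadic interval} of height $h$ is a set $[a2^h,(a+1)2^h)$ with $a$ an integer. The \defn{name} of a chunk is the smallest dyadic interval that contains it, and the \defn{height} of the chunk is the height of its name. A chunk contains the two middle points of its name, so disjoint chunks have different names. An ordinary hash table maps names to chunks.

Given $x$ and a guess $h$ for the height of its chunk, we can look up the dyadic interval of height $h$ around $x$, and compare $x$ with the endpoints of the chunk that we find, if any. This \defn{checks} the guess in $O(1)$ time. A correct guess yields the chunk of $x$, and no guess yields a wrong chunk.

\paragraph{Intuition.} We cannot afford to store a height for every key. But a small height is cheap to write down, and a large height can be shared by all the keys in a long subinterval of the chunk. We choose the length of the subintervals so that the allowance for crossing one of them pays for one copy of the height.

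\paragraph{The construction.} Let $t_0=\lceil\log w\rceil$ and $t_{j+1}=t_j^2$, and let $J$ be the first index with $t_J\ge t_0/\eps$. Then $J=O(\log\log\eps^{-1})=O(\tau)$. A chunk is either the whole universe or is created for at least $w^4$ keys, so its height $h$ exceeds $t_0$. Its \defn{level} is the largest $j\le J$ with $t_j<h$. We keep a list of the chunks of each level.

If $j<J$, then $h\le t_j^2$. If $j=J$, then $h\le w\le2^{t_0}$, and $t_0\le\eps t_J$. In both cases, the height of a level-$j$ chunk can be written in $b_j$ bits, where $b_j=O(\log w)$ and
\begin{equation}\label{eq:hint}
b_j=O(\log t_j+\eps t_j)=O\bigl(\varphi(2^{t_j})\bigr).
\end{equation}

A \defn{$j$-cell} is a dyadic interval of height $t_j$. For each level-$j$ chunk, and each $j$-cell that contains one of its keys, we create a \defn{hint}, namely the height of the chunk, filed under that cell.

\begin{claim}\label{clm:hints}
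The hints of a chunk with key set $X$ have total length $O(\Phi(X)+\log w)$.
\end{claim}

\begin{proof}
Suppose that the chunk has level $j$ and that $X$ meets $N$ $j$-cells. Form $Z$ by taking one key from the first of these cells, one from the third, one from the fifth, and so on. Consecutive keys of $Z$ differ by more than $2^{t_j}$. By Fact~\ref{fact:mono},
\[
\Phi(X)\ge\Phi(Z)\ge(N/2-1)\,\varphi(2^{t_j}).
\]
Together with \eqref{eq:hint}, this gives $Nb_j=O(\Phi(X)+b_j)$.
\end{proof}

A level-$j$ chunk does not fit in a $j$-cell, so it crosses an end of every $j$-cell that it meets. Hence a cell has at most two hints, or four during a rebalancing.

\subsection{Storing the Hints}

Fix a level $j$, let $N$ be its number of hints, and write $b=b_j$. A pairwise independent hash function maps the $j$-cells to $\Theta(N+1)$ \defn{bins}. A bin holds the hints of all the cells mapped to it, \emph{without recording which cell each hint belongs to}. We write a bin by putting a $1$ before each hint and a $0$ at the end. Each run of $\lceil w/b\rceil$ consecutive bins is concatenated into a \defn{bucket}, which is an ordinary array reached through a pointer. Whatever the hash function, this table takes $O(Nb+w)$ bits.

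The hints depend only on the sequence of operations. So the bin of any given cell holds $O(1)$ hints in expectation, and its bucket has expected length $O(w)$. Lookups scan a bucket at a rate of $\Omega(w)$ bits per step. Thus in $O(1)$ time we can list the bin of a cell, add a hint to it, or remove one copy of a hint from it.

\paragraph{Answering queries.} For each level $j$ that has a chunk, we list the bin of the $j$-cell containing $x$ and check every height in it. We return the chunk if a check succeeds, and $\bot$ otherwise. If $x\in S'$, the correct height is among those checked. The time is $O(J+1)=O(\tau)$.

\paragraph{Handling updates.} When a key enters or leaves a chunk, one successor query in that chunk tells us whether it has another key in the same cell. If it has none, we add or remove the hint. This also covers the keys moved by a rebalancing, after which we update $O(1)$ names.

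When $N+1$ has changed by a factor of two, we rebuild the table of that level. We go through the chunks of the level, and jump from each occupied cell to the next by a successor query. This takes $O(\tau(N+1))$ time, or $O(\tau)$ for each change since the last rebuild.

\paragraph{Space efficiency.} The names and lists take $O(qw)$ bits. By Claim~\ref{clm:hints} and Fact~\ref{fact:mono}, the hint tables take $O(\Phi(S')+q\log w+(J+1)w)$ bits. With \eqref{eq:chunks}, this proves Lemma~\ref{lem:dist}. \qed

\section{Proof of the Main Result}\label{sec:final}

The distributor need not find the chunk of a key that is absent. As in \cite{BHKLZ26}, we therefore let new keys wait and place them in batches.

\paragraph{The data structure.} Each key of $S$ is either in a \defn{buffer}, which is an ordinary hash table, or in the set $S'$ stored in the chunks of Section~\ref{sec:dist}. We keep the $q$ chunks in a sorted doubly linked list, and we maintain their distributor.

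\paragraph{Performing operations.} To test whether $x\in S$, we search the buffer and query the distributor. If the distributor returns a chunk, we ask that chunk for the successor of $x$. This finds $x$ whenever it is present, and tells us where it is. To delete $x$, we find it and remove it. To insert $x$, we confirm that it is absent and put it in the buffer.

After each update, if the buffer holds at least $q+U^{\delta/2}$ keys, we empty it. We radix sort its keys in base $2^{\lfloor\delta w/2\rfloor}$, which takes $O(1)$ passes. We then walk through the sorted keys and the list of chunks together, inserting each key into its chunk and rebalancing as we go.

\paragraph{Time efficiency.} By Lemmas~\ref{lem:chunk} and~\ref{lem:dist}, a query takes $O(\tau)$ time, and so does adding a key to a known chunk or removing one from it. A rebalancing of the chunks takes $O(\tau w^4)$ time, and there are $O(1/w^4)$ of them per update. When the buffer is emptied, the sort and the walk take time linear in the number of buffered keys, because this number is at least $q+U^{\delta/2}$. Each inserted key leaves the buffer only once. Hence every operation takes $O(\tau)$ expected amortized time.

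\paragraph{Space efficiency.} By Lemma~\ref{lem:chunk}, Fact~\ref{fact:mono} and \eqref{eq:chunks}, the chunks take
\[
\gap(S')+O(\Phi(S')+qw^4)=\gap(S')+O(\Phi(S')+w^4)
\]
bits. The buffer and the workspace for sorting take $O(w(q+U^{\delta/2}))$ bits, and a rebalancing needs $\poly(w)$ temporary bits. These, the lookup tables and the distributor all fit in $O(\Phi(S')+U^\delta)$ bits. Since $S'\subseteq S$, Fact~\ref{fact:mono} bounds the total by
\[
\gap(S)+O(\Phi(S)+U^\delta).
\]
None of these bounds depends on the random choices. By \eqref{eq:jensen}, Theorem~\ref{thm:main} follows. \qed

\appendix

\section{Tools for Memory Management}\label{app:memory}

\begin{proof}[Proof of Lemma~\ref{lem:store}]
\emph{One store.} A new record draws random identifiers from $[2w^5]$ until it finds an unused one. For each length $\lambda\le w^2$, we concatenate the records of length $\lambda$, each preceded by its identifier, into one string. An ordinary chained hash table maps each identifier to the length and position of its record. All fields and internal pointers of this table have $O(\log w)$ bits, so with doubling and halving it takes $O(m\log w+w)$ bits. To create a record, we append it to its string. To destroy a record, we move the last record of the same string into its place and update the table. Rewriting combines the two steps and keeps the identifier.

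Each string is cut into \defn{pages} of a fixed size of $\Theta(w)$ words, and records may cross page boundaries. The pages of a string are listed in an ordinary resizable array, and each page points back to its entry. A string starts with one page, acquires a page when it runs out of room, and releases one when two are entirely unused. Unused room therefore totals $O(w^2\cdot w^2)$ bits. The pointers cost $O(w)$ bits per page, which is an $O(1/w)$ fraction of its size. This gives the stated space bound. Pages are acquired or released once per $\Omega(w^2)$ bits of change, amortized, so we can afford $O(w)$ time for each such event.

\emph{The whole memory.} The ordinary structures occupy a region at the start of the memory, and the pages of all stores follow it without holes. A new page goes at the end. A released page is overwritten by the last page, whose entry we correct through its back pointer. Both steps take $O(w)$ time.

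The ordinary region is managed by copying garbage collection. Arrays are allocated consecutively. When the region fills up, or its live contents have halved since the last collection, we compact it and reset its size to a constant multiple of the live size, counting any pending request. We update all pointers into the region, including the back pointers of the pages. To move the boundary of the region, we move pages from one end of their run to the other. A collection takes time linear in the old and new sizes of the region, which is $O(1)$ for each word allocated or freed since the previous collection.
\end{proof}

\end{document}
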